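# A short proof of the characterization of exponentiable virtual double categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson and Carlson gave four conditions equivalent to the exponentiability of a virtual double category. We prove their full theorem directly from the definitions. One formula constructs all the exponentials. One pushout, tested against a hom functor, gives both converse implications. Beyond the definitions we use only the ordinary Yoneda lemma and basic properties of profunctor composition.

## 1. Introduction

We write VDC for virtual double category. All the terms in the following statement are recalled in §2.

**Theorem** (Thompson–Carlson [TC, Theorem 5.11]). *For a small VDC $\mathbb D$ the following are equivalent.*

1. *$\mathbb D$ is exponentiable.*
2. *$\mathbb D$ is pro-representable.*
3. *$\mathbb D$ has decomposable multicells.*
4. *$\mathbb D$ is malleable.*
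5. *The exponential $\mathbb{S}\mathrm{pan}^{\mathbb D}$ exists in the category of large VDCs.*

### Previous work

Factorization criteria for exponentiability go back to Giraud [G] and Conduché [Co]. Pisani [Pi, Proposition 2.12] treated multicategories. Arkor [A] showed that pseudo double categories are exponentiable VDCs, introduced malleability, and conjectured (1)⇔(4). He also characterizes exponentiability by means of a Yoneda embedding [A, Theorem 8.5]. According to [TC, §5.3], his proof of (1)⇔(5) is very similar to theirs.

Blom, Loubaton and Ruit [BLR, Theorems A and B] prove an ∞-categorical analogue of the equivalence of (1) with condition (C) below. They use complete Segal presheaves on tree categories and robust algebraic patterns, and do not pursue the strict case.

The only proof of the whole theorem that I know is that of [TC]. It has three main parts.

* For (1)⇔(3), it builds a limit sketch for VDCs and derives an exponentiability criterion from Pultr's theorem. It then computes colimits of VDCs indexed by trees of heights 2 and 3.
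* To reduce the height of decompositions, and for (2)⇒(3), it lifts zigzags of pasting diagrams.
* For (1)⇔(5), it proves that representable VDCs are exponentiable, that VDCs satisfy a Yoneda lemma, and that the resulting embedding is a regular monomorphism. It then applies a theorem of Townsend.

### What is new

Only the proof is new, and it uses none of the ingredients just listed. We compare all five conditions with a single condition (C) on two-layer decompositions, which also appears in [TC].

The main new step is §5. It deduces (C) from (5) directly, and the same argument deduces (C) from (1). It needs no embedding theorem and computes no colimit involving $\mathbb D$. Section 4 constructs the exponential for a target of any size, giving (1) and (5) together. Section 3 replaces the lifting of zigzags by a composite of isomorphisms.

Several ideas are borrowed. Defining composition in the exponential by decomposing cells, and testing against a free composite, both follow Pisani's argument for multicategories. The data underlying the exponential are those described in [TC, Proposition 4.1]. The test functor in §5 is adapted from the hom functors of [Pa] and [TC, Lemma 5.15]. No result of these papers is assumed.

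## 2. Definitions

As in [TC], "small" and "large" refer to two fixed universes, and $\mathrm{Set}$ is the category of small sets.

### Rows

A VDC has a category of objects and *tight arrows*, a graph of *loose arrows* on the same objects, and *cells*. An $n$-ary cell has a path of $n\ge0$ loose arrows as its input and one loose arrow as its output. It also has two *sides*, which are tight arrows from the ends of the input to the ends of the output. A path of length 0 is an object.

A *row* of length $n\ge1$ is a list of cells $\gamma=(\gamma_1,\dots,\gamma_n)$ in which the right side of each cell is the left side of the next. We write $\gamma:p\to q$, where $p$ is the concatenation of the inputs and $q$ is the path of outputs. A row of length 0 is a tight arrow.

The *shape* of $\gamma$ is the list $k=(k_1,\dots,k_n)$ of its arities. With $m=\sum k_j$, we also regard it as the order-preserving map $k:m\to n$ of finite ordinals whose fibres have sizes $k_j$. The shape cuts any path or row $\delta$ of length $m$ into consecutive blocks $\delta|_1,\dots,\delta|_n$. A block of length 0 is the object or tight arrow at the place of the cut.

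A VDC has identity cells, and a composite $\beta\gamma:p\to r$ for each cell $\beta:q\to r$ and row $\gamma:p\to q$. The sides of $\beta\gamma$ are the composites of the corresponding sides. Extend composition to rows by
$$(\gamma\delta)_j=\gamma_j\,(\delta|_j),$$
using tight composition in length 0. The unit and associativity axioms say exactly that **paths and rows form a category**. Functors of VDCs preserve all this structure, and products are formed componentwise.

The exponential $\mathbb E^{\mathbb D}$ is a representing object for $\mathrm{Hom}(-\times\mathbb D,\mathbb E)$. We call $\mathbb D$ *exponentiable* if it exists in the category of small VDCs for every small $\mathbb E$.

The large VDC $\mathbb{S}\mathrm{pan}$ has small sets as objects, functions as tight arrows, and spans as loose arrows. The *apex* of a path of spans is their iterated pullback; in length 0 it is the set itself. A cell is a function from the apex of its input to the apex of its output that commutes with the legs and the sides. Rows act on apexes blockwise, and composition is composition of functions.

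### Decompositions

A row is *unary* if its shape is an identity map; this includes tight arrows. Let $\mathbb D_n$ be the category of paths of length $n$ and unary rows. Thus $\mathbb D_0$ is the tight category, and taking left and right ends gives functors $s,t:\mathbb D_1\to\mathbb D_0$.

For a shape $k:m\to n$, let $P_k(p,q)$ be the set of rows $p\to q$ of shape $k$. This is a profunctor $\mathbb D_m^{\rm op}\times\mathbb D_n\to\mathrm{Set}$. We write $P_m=P_{(m)}$ for the profunctor of $m$-ary cells.

A *tree* of height $N$, described by its layers starting at the root, is a string of shapes
$$T=\bigl(1\xleftarrow{k^1}n_1\xleftarrow{k^2}\cdots\xleftarrow{k^N}n_N\bigr).$$
A *decomposition* of shape $T$ is a composable string of rows $(\gamma^1,\dots,\gamma^N)$ with these shapes. Equivalence of decompositions is generated by the *slides*
$$(\dots,\gamma^iu,\ \gamma^{i+1},\dots)\sim(\dots,\gamma^i,\ u\gamma^{i+1},\dots),\qquad u\text{ a unary row}.$$
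The equivalence classes therefore form the composite profunctor $P_T=P_{k^1}\otimes\cdots\otimes P_{k^N}$. Composition in $\mathbb D$ gives a map
$$c_T:P_T\to P_{n_N}.$$
Cells have *essentially unique decompositions of shape $T$* when $c_T$ is bijective.

In [TC] the equivalence is generated instead by commuting ladders. These are families of unary rows $u^0,\dots,u^N$ with $u^{i-1}\gamma^i=\delta^iu^i$ and with $u^0,u^N$ identities. The relation is the same, because a slide is a ladder, and a ladder gives the chain of slides
$$(\gamma^1,\gamma^2,\dots)=(\delta^1u^1,\gamma^2,\dots)\sim(\delta^1,\delta^2u^2,\dots)\sim\cdots\sim(\delta^1,\dots,\delta^N).$$

A tree of height 2 is determined by its upper layer $k$, and we write $c_k$ for its map $c_T$. Our central condition is the following.

> **(C)** For every shape $k:m\to n$, the map $c_k:P_n\otimes P_k\to P_m$, $[\beta,\gamma]\mapsto\beta\gamma$, is bijective.

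For $n=0$ this is automatic, because $P_k$ is then the hom profunctor of $\mathbb D_0$, a unit for $\otimes$. For the same reason it does not matter whether trees may have empty layers.

### Conditions (2), (3) and (4)

$\mathbb D$ *has decomposable multicells* if $c_T$ is bijective for every tree $T$ of height at least 2.

Call a shape *elementary* if all its entries are 1, except possibly for one entry equal to 0 or 2. A tree of height $N\ge2$ is *binary-nullary* if $k^2,\dots,k^N$ are elementary. A *partial composite* $T'$ of a tree $T$ is obtained by composing adjacent layers. Composing the corresponding rows gives a map $d:P_T\to P_{T'}$ with $c_T=c_{T'}d$. Keeping the labels of [TC], $\mathbb D$ is *pro-representable* if:

* **(P1)** $c_k$ is bijective for every elementary $k$.
* **(P3)** Every tree $T'$ of height 2 is a partial composite of a binary-nullary tree $T$ for which $d:P_T\to P_{T'}$ is surjective.

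Finally, let $\mathrm{fc}$ be the free category monad on graphs, with multiplication $\mu$. Cells and their sides form a profunctor internal to graphs,
$$M=\Bigl(\coprod_nP_n\rightrightarrows\mathrm{Hom}_{\mathbb D_0}\Bigr),$$
between $\mathrm{fc}(\mathbb D_1\rightrightarrows\mathbb D_0)$ and $(\mathbb D_1\rightrightarrows\mathbb D_0)$. Composition in $\mathbb D$ makes $M$ an $\mathrm{fc}$-monoid. $\mathbb D$ is *malleable* if the multiplication cell of this monoid is cartesian, that is, if the composition map
$$M\otimes\mathrm{fc}(M)\to M(\mu-,-)$$
is invertible.

## 3. Conditions (2), (3) and (4) are equivalent to (C)

**(4)⇔(C).** Composites and restrictions of profunctors internal to graphs are computed separately on vertices and on edges. On vertices, the map defining malleability is $\mathrm{Hom}_{\mathbb D_0}\otimes\mathrm{Hom}_{\mathbb D_0}\to\mathrm{Hom}_{\mathbb D_0}$, which is always invertible. An edge of $\mathrm{fc}(M)$ is a row, and a path of paths is a path together with a shape $k$ that cuts it. So on edges the map is the disjoint union of the maps $c_k$.

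For the other two conditions, note that for any tree $T$ the map $c_T$ is the composite
$$P_{n_1}\otimes P_{k^2}\otimes\cdots\otimes P_{k^N}\xrightarrow{c_{k^2}\otimes1}P_{n_2}\otimes P_{k^3}\otimes\cdots\otimes P_{k^N}\xrightarrow{c_{k^3}\otimes1}\cdots\xrightarrow{c_{k^N}}P_{n_N}.$$
Hence:

> $(*)$ If $c_{k^2},\dots,c_{k^N}$ are bijective, then so is $c_T$.

**(C)⇒(3).** This is immediate from $(*)$.

**(3)⇒(2).** (P1) is a special case of (3). Every order-preserving map is a composite of elementary ones: merge neighbouring points one pair at a time, then insert the missing values one at a time. So every tree $T'$ of height 2 is a partial composite of a binary-nullary tree $T$. The map $d=c_{T'}^{-1}c_T$ is bijective, which gives (P3).

**(2)⇒(C).** Given $T'$ of height 2, choose $T$ as in (P3). By (P1) and $(*)$, the map $c_T=c_{T'}d$ is bijective. Thus the surjection $d$ is also injective, and $c_{T'}=c_Td^{-1}$ is bijective. ∎

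## 4. Condition (C) implies (1) and (5)

Assume (C), and let $\mathbb E$ be a small or large VDC. We construct the exponential $[\mathbb D,\mathbb E]$.

### The data

* The tight category is the category of functors $\mathbb D_0\to\mathbb E_0$. For a natural transformation $f:F\to G$ and a tight arrow $a:x\to y$, put $f(a)=G(a)f_x=f_yF(a)$. Then $1_F(a)=F(a)$ and $(gf)(ba)=g(b)f(a)$.

* A loose arrow from $F$ to $G$ is a functor $\Phi:\mathbb D_1\to\mathbb E_1$ with $s\Phi=Fs$ and $t\Phi=Gt$. A path $\Phi$ of length $n\ge 0$ acts entrywise as a functor $\mathbb D_n\to\mathbb E_n$.

* An $n$-ary cell $\Gamma:\Phi\to\Psi$ with sides $f,g$ is a function on the $n$-ary cells of $\mathbb D$. It sends a cell $\gamma:p\to q$ with sides $a,b$ to a cell $\Gamma(\gamma):\Phi p\to\Psi q$ with sides $f(a),g(b)$. It is required to satisfy
$$\Gamma(v\gamma u)=\Psi(v)\,\Gamma(\gamma)\,\Phi(u)\qquad\text{for unary rows }u,v.\tag{N}$$

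A row $\Gamma$ of shape $k$ acts entrywise on the rows $\gamma$ of shape $k$ in $\mathbb D$. The condition on sides ensures that $\Gamma(\gamma)$ is a row. Equation (N) holds for rows: entry by entry in positive length, and by naturality in length 0.

### Composition

Let $\Gamma:\Phi\to\Psi$ be a row of shape $k:m\to n$, and let $\Delta:\Psi\to\Xi$ be a cell. Define $\Delta\Gamma$, with the composite sides, by
$$\boxed{(\Delta\Gamma)(\beta\gamma)=\Delta(\beta)\,\Gamma(\gamma)}\tag{E}$$
for $\beta$ an $n$-ary cell and $\gamma$ a row of shape $k$.

By (C), every $m$-ary cell has the form $\beta\gamma$, uniquely up to slides. By (N), slides do not change the right-hand side:
$$\Delta(\beta u)\Gamma(\gamma)=\Delta(\beta)\Psi(u)\Gamma(\gamma)=\Delta(\beta)\Gamma(u\gamma).$$
So $\Delta\Gamma$ is well defined. Its values have the required sides because $(gf)(ba)=g(b)f(a)$. It satisfies (N) because
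$$(\Delta\Gamma)(v\beta\gamma u)=\Delta(v\beta)\Gamma(\gamma u)=\Xi(v)\,\Delta(\beta)\Gamma(\gamma)\,\Phi(u).$$
Since rows compose blockwise, (E) also holds when $\Delta$ and $\beta$ are rows. In length 0 it is again the identity $(gf)(ba)=g(b)f(a)$.

The identity cell on $\Phi$ is $v\mapsto\Phi(v)$. The unit laws follow from (E) by taking $\beta$ or $\gamma$ to be an identity.

For associativity, let $\Delta,\Gamma,\Theta$ be composable, with $\Delta$ a cell. Using (C) twice, write an arbitrary cell of the total arity as $\beta\gamma\delta$, where $\beta,\gamma,\delta$ have the shapes of $\Delta,\Gamma,\Theta$. By (E), both $(\Delta\Gamma)\Theta$ and $\Delta(\Gamma\Theta)$ send it to $\Delta(\beta)\Gamma(\gamma)\Theta(\delta)$. Thus $[\mathbb D,\mathbb E]$ is a VDC.

### The universal property

Evaluation $(\Gamma,\gamma)\mapsto\Gamma(\gamma)$ is defined on objects, on both kinds of arrow, and on cells. It preserves boundaries and identities by definition, and composition by (E). So it is a functor $\mathrm{ev}:[\mathbb D,\mathbb E]\times\mathbb D\to\mathbb E$.

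Let $H:\mathbb X\times\mathbb D\to\mathbb E$ be a functor. Any functor $K:\mathbb X\to[\mathbb D,\mathbb E]$ with $\mathrm{ev}\circ(K\times1)=H$ must satisfy
$$K(\xi)(\alpha)=H(\xi,\alpha),\qquad K(e)(v)=K(1_e)(v)=H(1_e,v).$$
In the first formula, $(\xi,\alpha)$ is any object, arrow or cell of $\mathbb X\times\mathbb D$. In the second, $e$ is an object or loose arrow of $\mathbb X$, and $v$ is a morphism of $\mathbb D_0$ or $\mathbb D_1$ respectively. So there is at most one such $K$.

Conversely, define $K$ by these formulas. On tight categories it is the usual transpose of $H$. For a loose arrow $e$, the map $H(1_e,-)$ is a functor $\mathbb D_1\to\mathbb E_1$ with the required ends. For a cell $\xi$, the values of $K(\xi)$ have the required boundaries, and (N) follows by applying $H$ to
$$(\xi,v\alpha u)=(1,v)(\xi,\alpha)(1,u).$$
The second formula shows that $K$ preserves identities. It preserves composition because
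$$K(\xi\eta)(\beta\gamma)=H(\xi,\beta)H(\eta,\gamma)=\bigl(K(\xi)K(\eta)\bigr)(\beta\gamma),$$
and every cell of the relevant arity has the form $\beta\gamma$.

Hence $[\mathbb D,\mathbb E]$ is the exponential $\mathbb E^{\mathbb D}$. It is small when $\mathbb E$ is small, which gives (1). Taking $\mathbb E=\mathbb{S}\mathrm{pan}$ gives (5). ∎

## 5. Each of (1) and (5) implies (C)

Assume (1) or (5). Fix a shape $k:m\to n$ with $n\ge1$, a path $p$ of length $m$ in $\mathbb D$, and a functor $S:\mathbb D_1\to\mathrm{Set}$.

**Claim.** *Every natural transformation $\theta:(P_n\otimes P_k)(p,-)\to S$ equals $\rho\circ c_k$ for a unique natural transformation $\rho:P_m(p,-)\to S$.*

Since $S$ is arbitrary, the Claim and the Yoneda lemma in $\mathrm{Set}^{\mathbb D_1}$ show that $c_k(p,-)$ is an isomorphism. So it suffices to prove the Claim.

### Step 1: a pushout

Put $m_j=k_1+\dots+k_j$. Let $\mathbb J$ be the following finite VDC.

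* Its objects and loose arrows form three disjoint paths: $x$ with vertices $x_0,\dots,x_m$; $y$ with vertices $y_0,\dots,y_n$; and $z$ with vertices $z_0,z_1$.
* Its non-identity cells are the entries of a row $\sigma:x\to y$ of shape $k$, a cell $\tau:y\to z$, and their composite $\tau\sigma$.
* Its non-identity tight arrows are the sides of these cells: $x_{m_j}\to y_j$ for $0\le j\le n$, then $y_0\to z_0$ and $y_n\to z_1$, and the composites $x_0\to z_0$ and $x_m\to z_1$.

Only identity rows end at a subpath of $x$. The only rows ending at $y$ are $1_y$ and $\sigma$, because no $\sigma_j$ shares a side with an identity cell. So $\tau\sigma$ and its two sides are the only composites not determined by the unit laws.

Let $\mathbb A$ be the full sub-VDC on the vertices of $x$ and $y$, and $\mathbb B$ the full sub-VDC on those of $y$ and $z$. Functors on $\mathbb A$ and $\mathbb B$ that agree on $\mathbb A\cap\mathbb B$ extend uniquely to $\mathbb J$: send $\tau\sigma$ and its sides to the corresponding composites. We deduce the following gluing property.

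> **(G)** Functors $\mathbb A\times\mathbb D\to\mathbb{S}\mathrm{pan}$ and $\mathbb B\times\mathbb D\to\mathbb{S}\mathrm{pan}$ that agree on $(\mathbb A\cap\mathbb B)\times\mathbb D$ have a unique common extension to $\mathbb J\times\mathbb D$.

Indeed, by transposition, this holds with any target $\mathbb E$ for which $\mathbb E^{\mathbb D}$ exists. Under (5), that is (G). Under (1), note that finitely many functors from small VDCs to $\mathbb{S}\mathrm{pan}$ all land in one small sub-VDC $\mathbb E$: take the objects and loose arrows in their images, with all tight arrows and cells between these. Apply this to the two given functors for existence, and to two extensions for uniqueness.

### Step 2: a hom functor on $\mathbb A\times\mathbb D$

For a path $(e,q)$ in $\mathbb A\times\mathbb D$, define a subpath $p_e$ of $p$ and a set $Y(e,q)$ as follows.

* If $e$ runs from $x_i$ to $x_{i'}$, then $p_e$ runs from vertex $i$ to vertex $i'$ of $p$, and $Y(e,q)$ is the set of unary rows $p_e\to q$.
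* If $e$ runs from $y_j$ to $y_{j'}$, then $p_e$ runs from vertex $m_j$ to vertex $m_{j'}$ of $p$, and $Y(e,q)$ is the set of rows $p_e\to q$ of shape $(k_{j+1},\dots,k_{j'})$.

On objects, $Y$ gives sets of tight arrows. On loose arrows it gives sets of cells, which become spans by taking left and right sides. On a longer path it gives the apex of the corresponding path of spans, by the definition of a row. In particular,
$$Y(x,q)=\mathbb D_m(p,q),\qquad Y(y,q)=P_k(p,q).$$

A tight arrow or cell $(\xi,\gamma):(e,q)\to(e',q')$ has $p_e=p_{e'}$. Send it to the function
$$Y(e,q)\to Y(e',q'),\qquad w\mapsto\gamma w.$$
For cells this is a map of spans, since sides compose. Rows then act by the same formula. The unit and associativity laws of $\mathbb D$ therefore make $Y$ a functor $\mathbb A\times\mathbb D\to\mathbb{S}\mathrm{pan}$.

### Step 3: $\theta$ gives a functor on $\mathbb B\times\mathbb D$

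Define $Z:\mathbb B\times\mathbb D\to\mathbb{S}\mathrm{pan}$ to agree with $Y$ on $(\mathbb A\cap\mathbb B)\times\mathbb D$ and to send each object $(z_i,d)$ to a one-point set. Tight arrows into these objects then have only one possible image. Put $Z(z,r)=S(r)$ and $Z(1_z,v)=S(v)$. A cell of $\mathbb{S}\mathrm{pan}$ with output $Z(z,r)$ is simply a function from the apex of its input to $S(r)$.

It remains to define $Z(\tau,\beta)$ for an $n$-ary cell $\beta:q\to r$. Let it be
$$P_k(p,q)\to S(r),\qquad\gamma\mapsto\theta[\beta,\gamma].$$
The only composites involving these cells are of the form $(1,v)(\tau,\beta)(1,u)$ with $u,v$ unary. They are preserved because $\theta[v\beta u,\gamma]=S(v)\,\theta[\beta,u\gamma]$. So $Z$ is a functor.

### Step 4: extensions are factorizations of $\theta$

To extend $Y$ and $Z$ to $\mathbb J\times\mathbb D$, we need only choose images for the cells $(\tau\sigma,\alpha)$, since the remaining tight arrows map into one-point sets. That is, we must choose a function
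$$\rho_\alpha:\mathbb D_m(p,q)\to S(r)\qquad\text{for each $m$-ary cell }\alpha:q\to r.$$
Every composite in $\mathbb J\times\mathbb D$ lies over a composite in $\mathbb J$. By Step 1, those still to be preserved are $(1,v)(\tau\sigma,\alpha)(1,u)$ and $(\tau,\beta)(\sigma,\gamma)$. So the choice defines a functor exactly when
$$\rho_{v\alpha u}(w)=S(v)\,\rho_\alpha(uw)\qquad\text{and}\qquad\rho_{\beta\gamma}(w)=\theta[\beta,\gamma w].$$

The first equation says that $\rho_\alpha(w)=\rho(\alpha w)$ for a unique natural transformation $\rho:P_m(p,-)\to S$, namely $\rho(\alpha)=\rho_\alpha(1_p)$. The second then says that $\rho\circ c_k=\theta$.

Thus common extensions of $Y$ and $Z$ correspond bijectively to natural transformations $\rho$ with $\rho\circ c_k=\theta$. By (G) there is exactly one. This proves the Claim, and hence (C). ∎

Sections 3–5 show that each of (1)–(5) is equivalent to (C), which proves the Theorem.
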